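# Onset time of noise-induced dynamical phase transitions in long-range systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weakly coupled heat bath can carry a homogeneous long-range system across its Vlasov stability threshold, and the crossing time $t_c$ has been identified with a dynamical phase transition. We determine the transition time from the nonlinear $N$-particle Langevin dynamics. For weak friction $\gamma$, we prove that the order parameter becomes macroscopic when the time integral of the Landau growth rate reaches $\frac12\ln N$. To leading order this time equals $t_c$ if and only if $\gamma\ln N\to0$. Otherwise the transition is delayed, and above a sharp value of $\gamma\ln N$ the order-parameter pulse predicted for a hot bath is suppressed. We also obtain the amplitude and the statistics of the growing mode. The results hold in any dimension and are made explicit for the Hamiltonian Mean Field model.

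---

Systems with long-range interactions spend long times in nonequilibrium states that are stable under the Vlasov dynamics [1]. Contact with a heat bath makes such a state drift [2]. Chavanis, Baldovin and Orlandini [3] computed the time $t_c$ at which a drifting homogeneous state in one dimension becomes linearly unstable, freezing its velocity distribution at each instant. Supported by simulations, they identified $t_c$ with a dynamical phase transition of the infinite system, and found a pulse of the order parameter for baths above the critical temperature. Collisions cause a similar loss of stability [4]. The frozen analysis leaves open whether, and when, the order parameter becomes macroscopic. At $N=\infty$ the homogeneous state solves the kinetic equation forever, so the transition must grow out of finite-$N$ fluctuations. Escape times of order $\ln N$ from a *stationary* unstable state are known from linear theory [5], and have been proved for suitably prepared configurations [6]. Fluctuations near a *fixed* threshold have been studied for overdamped [7] and, phenomenologically, for Hamiltonian dynamics [8]. The rigorous weak-friction theory of Ref. [9] concerns the kinetic equation near a Maxwellian. To our knowledge, no result covers a particle system that drifts through the Vlasov threshold.

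Here we solve this problem and show that the dynamical phase diagram has a further axis, $\gamma\ln N$. We prove the transition of Ref. [3] when this parameter vanishes, and find the law that replaces it when it does not. The mechanism is the noise-seeded delayed bifurcation familiar from one-variable models [10], and the passage-time statistics are the classical ones for the decay of an unstable state [11]. What has to be shown is that they govern a many-body system with a continuous spectrum, and that particle trapping cannot hold the order parameter at a microscopic level.

Consider $N$ particles of unit mass on the torus $[0,2\pi)^d$, with pair potential $V(x)/N$, where $V=-\frac12\sum_kJ_ke^{ik\cdot x}$ and $J_k=J_{-k}$ is real. In a bath at temperature $T>0$ they obey

$$dx_j=v_j\,dt,\qquad dv_j=[F_M(x_j)-\gamma v_j]\,dt+\sqrt{2\gamma T}\,dB_j,\tag{1}$$

$$F_M(x)=-\frac i2\sum_kJ_k\,k\,M_ke^{-ik\cdot x},\qquad M_k=\frac1N\sum_je^{ik\cdot x_j},\tag{2}$$

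with independent Brownian motions $B_j$. We assume:

(i) The sum runs over finitely many $k\neq0$, with $J_k\ne0$, and units are such that $\max_kJ_k=1$.

(ii) Initially the particles are independent and uniform in space. Their velocity density $g_0$ has bounded support and is a nonincreasing function of $|v|$.

The order parameter is $\varphi=\max_k|M_k|$. We use the slow time $\tau=\gamma t$, and always write $t_c=\tau_c/\gamma$, $t_0=\tau_0/\gamma$, and so on.

In the absence of the force, the velocity density $g_\tau$ solves $\partial_\tau g=Lg\equiv T\nabla^2g+\nabla\cdot(vg)$, so that

$$\hat g_\tau(u)\equiv\int e^{iuv_1}g_\tau\,dv=\hat g_0(e^{-\tau}u)\,e^{-\sigma^2u^2/2},\qquad\sigma^2=T(1-e^{-2\tau}).\tag{3}$$

Write $g_\tau=G(\tau,y)$ with $y=|v|^2/2$, and set $w=-\partial_yG$. Then $\nabla g=-vw$, $\int v_1^2w\,dv=1$, and

$$\partial_\tau G=-T(2yw_y+d\,w)+d\,G-2yw,\qquad\partial_\tau w=Lw+2(Tw_y+w).\tag{4}$$

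For $\tau>0$ we have

$$w>0,\qquad w_y/w\ge-1/\sigma^2,\qquad\sigma^2w\le G.\tag{5}$$

Indeed, $g_0$ is a mixture of uniform laws on balls, each of which is the projection of the uniform law on a sphere in $\mathbb R^{d+2}$. Hence $g_\tau$ is the projection of a Gaussian-smoothed isotropic law in $\mathbb R^{d+2}$, whose density is $w/2\pi$. Thus $we^{y/\sigma^2}$ is a positive mixture of functions $\cosh(a\sqrt{2y})$ with bounded $a$. This gives the first two inequalities, and the third follows by integration.

The frozen dispersion function is built from $\kappa_k(\tau,u)=\frac12J_k|k|^2u\,\hat g_\tau(|k|u)$:

$$D_k(p,\tau)=1-\int_0^\infty e^{-pu}\kappa_k\,du=1-\frac{J_k}2\int\frac{(k\cdot v)^2\,w}{p^2+(k\cdot v)^2}\,dv,\tag{6}$$

where the last form holds for $\mathrm{Re}\,p>0$. Put $\chi(\tau)=\frac12\int w\,dv$, and let $g_\perp,w_\perp$ be the integrals of $g,w$ over the hyperplane $v_1=0$ (their values at $v=0$ if $d=1$). Then $D_k(0)=1-J_k\chi$ and $\partial_pD_k(0)=\pi J_kw_\perp/(2|k|)$.

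As in Penrose's argument [12], $w>0$ implies $\mathrm{Im}\,D_k\ne0$ at every nonreal $p$ with $\mathrm{Re}\,p\ge0$. This half-plane therefore contains no zero if $J_k\chi<1$, and exactly one simple real zero $\lambda_k(\tau)$ otherwise. For $\tau>0$, $D_k$ is entire and tends to $1$ at infinity in any right half-plane. So $\lambda_k$ continues smoothly to $J_k\chi$ slightly below $1$, and stays strictly to the right of all other zeros. Let $\lambda_k^+=\lambda_k$ when the mode is unstable and $\lambda_k^+=0$ otherwise, and define

$$A_k(\tau)=\int_0^\tau\lambda_k^+\,d\tau',\qquad A(\tau)=\int_0^\tau\max_k\lambda_k^+\,d\tau'.$$

The first time $\tau_c$ at which $\chi=1$ is the threshold of Ref. [3]. We call $\tau_c'\le\infty$ the next such time, and make two more assumptions:

(iii) The initial state is stable, $\limsup_{\tau\to0}\chi<1$, and $\chi'(\tau_c)>0$ if $\tau_c$ is finite.

(iv) $J_k=1$ for $|k|=1$, and $|k|^2J_k\le1$ for all $k$.

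By Eq. (6), assumption (iv) makes the modes with $|k|=1$ the fastest, and we drop the index $k$ from their $\lambda$. It holds for cosine and truncated Newtonian potentials.

Our result is the following. *There is an exponent $n$, depending only on $V$, $g_0$ and $T$, with these properties. Let $\gamma\to0$ with $N\ge\gamma^{-n}$ and $\gamma\ln N\to\alpha\in[0,\infty]$, and fix $\bar\tau<\infty$.*

*(a) If $\bar\tau<\tau_c$ or $A(\bar\tau)<\alpha/2$, then $\max_{t\le\bar t}\varphi\to0$ in probability.*

*(b) If $\tau_c<\bar\tau<\tau_c'$ and $A(\bar\tau)>\alpha/2$, there is an $\epsilon>0$, independent of $N$ and $\gamma$, such that $\max_{t\le\bar t}\varphi>\epsilon$ with probability tending to one.*

*(c) If $\tau_c<\bar\tau<\tau_c'$ and $|k|=1$, then*

$$M_k(t)=\mu(t)\,[Z_k+o(1)],\qquad\mu(t)=\frac{\mu_0\,W(t)}{N^{1/2}\gamma^{1/4}},\qquad W(t)=b(\gamma t)\exp\Big(\frac1\gamma\int_{\tau_c}^{\gamma t}\lambda\,d\tau\Big)\tag{7}$$

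*in probability, uniformly over the times $t_c<t\le\bar t$ at which $W\ge\gamma^{-4}$ and $\mu\le\gamma^{n/3}$. The variable $Z_k$ does not depend on time and converges in law to a circular complex Gaussian with $\langle|Z_k|^2\rangle=1$. The factor $b$ is given by Eq. (15) with $b(\tau_c)=1$, and, with all quantities taken at $\tau_c$,*

$$\mu_0^2=\frac{8g_\perp}{w_\perp^2\sqrt{\pi\lambda'}},\qquad\lambda'=\frac{2\chi'}{\pi w_\perp}.\tag{8}$$

Assumption (iv) is not needed for (a), nor for (b) when $\alpha=0$. Statements (a) and (b) locate the transition, to leading order, at the time $t_*$ for which

$$\int_{t_c}^{t_*}\lambda(\gamma t)\,dt=\frac12\ln N.\tag{9}$$

The proof has five steps. The first three compare the particles with free ones, and settle everything except (b) for $\alpha=0$. The last two treat that case. Throughout, $C$ and $c$ are positive constants independent of $N$, $\gamma$ and $\epsilon$, and "w.h.p." means with probability tending to one.

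The first step is an exact equation for $M_k$. Let $x_j^0$ be the force-free trajectory with the same initial data and noise, and let $h(u)=(1-e^{-\gamma u})/\gamma$. Then

$$x_j(t)-x_j^0(t)=\int_0^th(t-s)F_{M(s)}(x_j(s))\,ds=O(Q),\qquad Q(t)\equiv\int_0^t(t-s)\varphi(s)\,ds.$$

Define $Y_{kl}(t,s)=N^{-1}\sum_je^{ik\cdot x_j(t)-il\cdot x_j(s)}$, allowing also $l=0$, so that $Y_{k0}=M_k$. Its free counterpart $Y^0_{kl}$ has zero mean unless $l=k$. Let $\eta$ be the supremum of $|Y^0_{kl}-\langle Y^0_{kl}\rangle|$ over $k,l$ and $s,t\le\bar t$. This difference and its derivatives $\partial_t$, $\partial_s$, $\partial_t\partial_s$ have variance $O(1/N)$. The one-dimensional Sobolev inequality in each variable gives $\langle\eta^2\rangle\le C\gamma^{-2}/N$, so $\eta\le\gamma^{-2}N^{-1/2}$ w.h.p. Expanding the exponentials about the free orbits, as in $N$-body treatments of plasma waves [13], we obtain

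$$M_k(t)=M_k^0(t)+\int_0^tK_k(t,s)M_k(s)\,ds+\mathcal N_k(t),\qquad|\mathcal N_k|\le C(Q^2+\eta Q),\tag{10}$$

where $|M_k^0|\le\eta$ and $K_k(t,s)=\frac12J_k|k|^2h(t-s)\langle Y^0_{kk}(t,s)\rangle$.

With $\tau=\gamma t$ and $r=\gamma u\le\tau$, the Gaussian average over the noise gives

$$\langle Y^0_{kk}(t,t-u)\rangle=\hat g_0\Big(|k|u\,e^{-\tau}\frac{e^r-1}r\Big)e^{-|k|^2u^2S/2},\qquad S=T\int_0^1\!\!\int_0^1\big[e^{-r|a-a'|}-e^{r(a+a')-2\tau}\big]da\,da'.$$

Fix $\tau_0\in(0,\tau_c)$. For $\tau_0\le\tau\le\bar\tau$ we have $S\ge c$, and Taylor expansion in $r$ yields

$$K_k(t,t-u)=\kappa_k(\tau,u)+\gamma\kappa_k^{(1)}(\tau,u)+O(\gamma^2e^{-cu^2}).\tag{11}$$

Both coefficients and their $\tau$-derivatives are $O(e^{-cu^2})$. For $|k|=J_k=1$ one finds $\kappa^{(1)}=(Tu^4/3-u^2/4)\hat g_\tau+(u^3/4)\,\partial_u\hat g_\tau$.

The second step is to solve the linear equation $m=\phi+K_km$ for a given source $\phi$. For $t\le t_0$ the kernel may decay slowly (a water-bag has undamped modes), so we use an energy estimate. Let $f_1(t,v)$ solve

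$$\partial_tf_1=ik\cdot v\,\big(f_1-\tfrac12J_kmw\big)+\gamma Lf_1,\qquad f_1(0,v)=0.$$

Duhamel's formula and an integration by parts in $v$ show that $\rho\equiv\int f_1dv=K_km$. With $\|f_1\|^2=\int|f_1|^2w^{-1}dv$, Eqs. (4) and (5) give

$$\frac d{dt}\|f_1\|^2-J_k\mathrm{Re}(m\dot{\bar\rho})=-2\gamma\int\Big[Tw\Big|\nabla\frac{f_1}w\Big|^2+\Big(1+\frac{Tw_y}w\Big)\frac{|f_1|^2}w\Big]dv\le\frac{\|f_1\|^2}t,\tag{12}$$

because $2\gamma(T/\sigma^2-1)\le1/t$. In particular, the source-free evolution amplifies the norm by at most $(t/s)^{1/2}$ between times $s$ and $t$. Since $K_k$ is bounded for $t\le1$, Duhamel's formula gives $\|f_1(1)\|\le C\sup_{s\le1}|\phi|$.

By the Schwarz inequality, $|\rho|^2\le2\chi\|f_1\|^2$ and $|\dot\rho|\le|k|\,\|f_1\|$. By (iii), $\mathcal F=\|f_1\|^2-J_k|\rho|^2/2$ is therefore comparable to $\|f_1\|^2$. Inserting $m=\rho+\phi$ in Eq. (12) gives $\dot{\mathcal F}\le C\mathcal F/t+C|\phi|\sqrt{\mathcal F}$, whence

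$$|m(t)|\le C(1+t)^C\sup_{s\le t}|\phi(s)|,\qquad t\le t_0.\tag{13}$$

For later times we need a fact about slowly varying kernels. On a compact interval of $\tau$, let $H(t,u)=H_0(\gamma t,u)+O(\gamma e^{-u})$ with $|H_0|+|\partial_\tau H_0|\le Ce^{-u}$. Suppose that the symbol $1-\int_0^\infty e^{-pu}H_0\,du$ has no zero with $\mathrm{Re}\,p\ge0$. If $m$ vanishes before the interval and solves $m(t)=\phi(t)+\int H(t,u)m(t-u)du$ on it, then

$$|m(t)|\le C\phi^*(t),\qquad\phi^*(t)\equiv\sup_{s\le t}e^{-c(t-s)}|\phi(s)|.\tag{14}$$

To prove this, recall the Paley–Wiener theorem [14]: an integrable kernel whose symbol has no zero with $\mathrm{Re}\,p\ge0$ has an integrable resolvent. By compactness it applies to $e^{2cu}H_0$ for small $c$, uniformly in $\tau$. Now fix $t$ and replace $H(s,u)$ by $H_0(\gamma t,u)$ for all $s\le t$. This adds a source bounded by $C\gamma(1+t-s)e^{c(t-s)}m^*(t)$. Applying the frozen resolvent gives $m^*\le C\phi^*+C\gamma m^*$, which implies Eq. (14).

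Write the solution of the linear equation as $m(t)=\phi(t)+\int R_k(t,s)\phi(s)ds$. The function $R_k(\cdot,s)$ solves the same equation with source $K_k(\cdot,s)$. On an interval where $J_k\chi<1$, Eq. (14) gives $|R_k|\le Ce^{-c(t-s)}$.

On an interval where $J_k\chi$ is above $1$ or only slightly below, define $W$ as in Eq. (7), using $\lambda_k$ and

$$\frac{b'}b=\frac1{D'}\int_0^\infty e^{-\lambda_ku}\Big(\kappa_k^{(1)}+\tfrac12\lambda_k'u^2\kappa_k\Big)du,\qquad D'(\tau)\equiv\partial_pD_k(\lambda_k,\tau)>0.\tag{15}$$

We continue $\lambda_k$ and $b>0$ smoothly outside the interval. By Eq. (11), the choice (15) cancels the term of order $\gamma$ in the integral of $\tilde K(t,u)=K_k(t,t-u)W(t-u)/W(t)$, so that $\int_0^t\tilde K\,du=1+O(\gamma^2)$.

For fixed $s$, write $R_k(t,s)W(s)/W(t)=I+\dot I$, with $I(t)=0$ for $t\le s$. Substituting $I(t-u)=I(t)-\int_0^u\dot I(t-u')du'$, we get

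$$\dot I(t)-\int_0^tH(t,u)\dot I(t-u)\,du=\tilde K(t,t-s)+O(\gamma^2)I(t),\qquad H(t,u)=\tilde K(t,u)-\int_u^t\tilde K(t,u')\,du'.$$

The frozen symbol is $(1+1/p)D_k(\lambda_k+p)$. It has no zero with $\mathrm{Re}\,p\ge0$, and equals $D'$ at $p=0$. Equation (14) gives $|\dot I|\le Ce^{-c(t-s)}+C\gamma^2\sup|I|$, and since $t-s\le C/\gamma$, $I$ is bounded. Now integrate the last displayed equation from $s$ to $t$. Up to errors $O(\gamma+e^{-c(t-s)})$, its left side gives $D'(\gamma s)I(t)$ and its right side gives $1$. Hence

$$R_k(t,s)=\frac{W(t)}{W(s)}\Big[\frac1{D'(\gamma s)}+O\big(\gamma+e^{-c(t-s)}\big)\Big].\tag{16}$$

Finitely many intervals of these two kinds cover $[\tau_0,\bar\tau]$. At each junction the past acts, by Eq. (11), as an exponentially decaying source. Combining the bounds with Eq. (13), we find

$$|R_k(t,s)|\le Ce^{[A_k(\gamma t)-A_k(\gamma s)]/\gamma}\quad(s\ge t_0),\qquad|m(t)|\le\gamma^{-n_0}\sup_{0\le s\le t}e^{[A_k(\gamma t)-A_k(\gamma s)]/\gamma}|\phi(s)|,\tag{17}$$

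with $n_0$ independent of $\bar\tau$.

The third step restores the nonlinearity. Let $m_k$ be the linear solution with source $M_k^0$, and set $\Omega(t)=2\gamma^{-n_0-2}N^{-1/2}e^{A(\gamma t)/\gamma}$. Then $|m_k|\le\Omega/2$ w.h.p. As long as $\varphi\le\Omega$, we have $|\mathcal N_k|\le C\gamma^{-4}\Omega^2$. By Eq. (17) and continuity in time,

$$\varphi\le\Omega\quad\text{and}\quad|M_k-m_k|\le\gamma^{-n_0-5}\Omega^2\qquad\text{as long as }\Omega\le\gamma^{n_0+6}.\tag{18}$$

For $n$ large enough, this proves (a) and reduces (c) to the same statement for $m_k$.

To obtain the latter, apply Eq. (16) from a slow time $\tau_1$ slightly below $\tau_c$. On $[t_1,\bar t]$ we have $W(s)\ge c\,e^{c\gamma(s-t_c)^2}$, and in the range of (c)

$$\frac{m_k(t)}{W(t)}=\int_{t_1}^{\bar t}\frac{M_k^0(s)\,ds}{D'(\gamma s)W(s)}+o(N^{-1/2}).\tag{19}$$

There are three kinds of error in this formula. The past $s<t_1$ contributes $O(e^{-c/\gamma}N^{-1/2})$. The term $O(\gamma)$ in Eq. (16) contributes $O(\gamma^{1/2}N^{-1/2})$ in mean. Finally, the local term, the term $e^{-c(t-s)}$ and the extension of the integral to $\bar t$ contribute $O(\gamma^3\eta)$, since $W(s)\ge c\gamma^{-4}$ for $s\ge t-\gamma^{-1/4}$.

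The integral in Eq. (19) is the average of $N$ independent, circularly symmetric variables bounded by $C\gamma^{-1/2}$. By Laplace's method, the variance of each is asymptotic to

$$\frac1{D'^2}\int_{-\infty}^\infty\hat g_{\tau_c}(u)\,du\int_{-\infty}^\infty e^{-\gamma\lambda's^2}ds=\frac{2\pi g_\perp}{(\pi w_\perp/2)^2}\sqrt{\frac\pi{\gamma\lambda'}}=\frac{\mu_0^2}{\sqrt\gamma}.$$

Lindeberg's central limit theorem completes the proof of (c).

Suppose now that $0<\alpha<2A(\bar\tau)$, and let $\Gamma=\max_{|k|=1}|Z_k|$. Fix $\tau_2>\tau_c$ with $A(\tau_2)<\alpha/2$, so that $\Omega(t_2)\le e^{-c/\gamma}$. On $[t_2,\bar t]$ we have $\dot\mu\ge c\mu$. Also $m_k=o(\mu)$ there for $|k|>1$, because these modes are stable near $\tau_c$ and so $A_k\le A-c$. As long as $\varphi\le2\Gamma\mu$ after $t_2$, we have $Q\le C\Gamma\mu+C\gamma^{-2}\Omega(t_2)$, and therefore

$$|\mathcal N_k(s)|\le C\Gamma^2\mu(s)^2\,\mathbf 1_{s>t_2}+C\gamma^{-4}\Omega(t_2)\Omega(s).$$

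Apply the first bound in Eq. (17) to the first term and the second bound to the second. This gives

$$\varphi=\Gamma\mu\,[1+O(\Gamma\mu)+o(1)].\tag{20}$$

By continuity, Eq. (20) persists until $\Gamma\mu$ reaches a small fixed constant. This happens w.h.p. before $\bar t$, since $\mu(\bar t)\to\infty$. Statement (b) follows for $\alpha>0$.

For $\alpha=0$ the linear stage ends while the growth rate is still vanishingly small, and a different argument is needed. The fourth step shows that a small field cannot appreciably deform the velocity distribution, even over times of order $1/\gamma$. Precisely, fix $\epsilon>0$. We claim that w.h.p., if $\varphi\le\epsilon$ on $[0,\bar t]$, then

$$|Y_{kl}(s+u,s)-\delta_{kl}\,\hat g_{\gamma s}(|k|u)|\le C\epsilon(1+u^2),\qquad t_0\le s\le s+u\le\bar t.\tag{21}$$

We first replace the random field by a deterministic one, through a change of measure of the kind used in large-deviation theory [15]. The force is bounded, so w.h.p. $N^{-1}\sum_j\sup_t|v_j|\le C/\gamma$, and every $Y_{kl}$ has Lipschitz constant $C/\gamma$. Then $M$ lies within $C\gamma^4$ of a step function $\hat M$ with time step $\gamma^5$ and values on a lattice of mesh $\gamma^4$. By Eq. (18) we may take $\hat M=0$ for $t\le t_0$. There are at most $\exp(\gamma^{-7})$ such functions.

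For each of them, consider independent particles driven by $F_{\hat M}$. By Hoeffding's inequality, the probability that some $Y_{kl}$ differs from its mean by more than $\gamma^2$ at a pair of grid times is at most $\gamma^{-C}e^{-cN\gamma^4}$. On the event $|M-\hat M|\le C\gamma^4$, the exponent of the Girsanov density of the true process relative to this one has quadratic variation at most $CN\gamma^8\bar t/\gamma\le CN\gamma^6$. The second moment of the density on that event is thus at most $e^{CN\gamma^6}$. By the Schwarz inequality and a sum over $\hat M$, a deviation has true probability at most

$$\gamma^{-C}\exp(\gamma^{-7}+CN\gamma^6-cN\gamma^4),$$

which tends to zero for $n\ge12$. We may therefore replace each $Y_{kl}$, with error $O(\gamma^2)$, by its mean for one particle in a field $\hat M$. Let $f(x,v,t)$ be the density of that particle, with $dx$ normalized to unit volume. Then $f=g$ at $t_0$, and $M_k^f\equiv\int e^{ik\cdot x}f=\hat M_k+O(\gamma^2)$.

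Put $E=|v|^2/2$ and $U=\frac14\sum_kJ_k|M_k^f|^2$. The power delivered by the field is

$$\mathcal P=\int v\cdot F_{\hat M}\,f=\frac12\sum_kJ_k\hat M_k\dot M^f_{-k}=\dot U+O\big(\gamma^2\langle E\rangle^{1/2}\big).$$

The energy balance $d\langle E\rangle/dt=\mathcal P+\gamma(Td-2\langle E\rangle)$ then keeps $\langle E\rangle$ bounded. Hence $\int_{t_0}^t\mathcal P\,dt=U+O(\gamma)=O(\epsilon^2)$.

We now use the energy–Casimir method [16], with a Casimir that follows the drift. Extend $G$ to $y<0$ by its tangent at $y=0$. Define the convex function $\beta(\tau,\cdot)$ by $\beta(0)=0$ and $\beta'(G(y))=-y$, where primes denote $\partial_f$. Then $\beta''=1/w\ge\sigma^2/f$ by Eq. (5). Since $\beta'(g)=-E$, Pinsker's inequality gives

$$\mathcal H\equiv\int[\beta(f)-\beta(g)+E(f-g)]\ge\sigma^2\int f\ln\frac fg\ge\frac{\sigma^2}2\Big(\int|f-g|\Big)^2.\tag{22}$$

Hamiltonian transport conserves $\int\beta(f)$ at fixed $\tau$. In the diffusion term we use

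$$-\beta''|\nabla_vf|^2\le2v\cdot\nabla_vf+2E/\beta'',$$

which is an equality for $f=g$. Integrating by parts, as the Gaussian tails permit, we get

$$\dot{\mathcal H}\le\mathcal P+\gamma\int[\mathcal J(f)-\mathcal J(g)],\qquad\mathcal J=\partial_\tau\beta+\frac{2TE}{\beta''}+d\,(f\beta'-\beta)-(Td+2E)f.$$

At $f=G(y)$ we have $\partial_\tau\beta'=-\partial_\tau G/w$, and Eq. (4) yields

$$\partial_f\mathcal J=\begin{cases}-2\,(1+Tw_y/w)\,(E-y),&y>0,\\ y\,[\partial_\tau\ln w(\tau,0)-d]-2E,&y<0.\end{cases}$$

The derivative of the integrand of $\mathcal H$ is $E-y$, which has the sign of $f-g$. In both cases $\partial_f\mathcal J/(E-y)\le C$, by Eq. (5) in the first and because $E-y=E+|y|$ in the second. Integrating from $g$ to $f$ gives $\dot{\mathcal H}\le\mathcal P+C\gamma\mathcal H$. Gronwall's lemma and Eq. (22) then give $\int|f-g|\le C\epsilon$. Finally, the force, friction and noise displace $x(s+u)$ from $x(s)+uv(s)$ by at most $C\epsilon(1+u^2)$ in mean. This proves Eq. (21).

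The fifth step shows that the particles cannot stay near an unstable state. Fix $\tau_3\in(\tau_c,\bar\tau)$, measure time from $t_3$, and evaluate $\kappa_k$, $D_k$, $\lambda_k$ at $\tau_3$. Choose a mode $q$ with $J_q=1$, and a rate $\nu\in(0,\lambda_q)$ different from every $\lambda_k$. Put $\ell=\nu^{-1}\ln N$, and note that $\gamma\ell\to0$ because $\alpha=0$. Call a trajectory *quiet* if $\varphi\le\epsilon$ and Eq. (21) hold on $[0,\ell]$. It suffices to show that, for small $\epsilon$, quiet trajectories have vanishing probability.

Let $a_j=q\cos(q\cdot x_j(0))$ and $\Sigma=\sum_j|a_j|^2$. For a quiet trajectory $cN\le\Sigma\le CN$. Given the past,

$$\xi=(\gamma\Sigma)^{-1/2}\sum_ja_j\cdot[B_j(\gamma)-B_j(0)]$$

is a standard Gaussian, independent of the rest of the noise. Fix everything except $\xi$, and suppose that two values $\xi,\xi'\in[-1/\gamma,1/\gamma]$ both give quiet trajectories. Changing $\xi$ to $\xi'$ gives particle $j$ an impulse $\zeta a_j$ during $[0,\gamma]$, where $\zeta=\gamma\sqrt{2T/\Sigma}\,(\xi'-\xi)$ and $|\zeta|\le\epsilon$.

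Let $z_k=M_k'-M_k$, $z=\max_k|z_k|\le2\epsilon$ and $\Delta=\max_j|x_j'-x_j|$. The force difference is $F_z(x_j)+O(\epsilon\Delta)$, so

$$\Delta(t)\le C|\zeta|t+C\int_0^t(t-s)(z+\epsilon\Delta)\,ds.\tag{23}$$

Expanding as in Eq. (10) and using Eq. (21), we find

$$z_k-\kappa_k*z_k=i\zeta(\delta_{k,q}-\delta_{k,-q})\kappa_q+\mathcal E_k,\tag{24}$$

$$|\mathcal E_k|\le C\Delta^2+C\epsilon\Big[(1+t)^3|\zeta|+\int_0^t(1+t-s)^3(z+\Delta)\,ds\Big],$$

where $*$ is convolution in time. Let $\ell'$ be the first time at which $\Delta$ reaches a small constant $\epsilon'$, or $\ell'=\ell$ if this does not occur by time $\ell$. Set $\|z\|_\nu^2=\int_0^{\ell'}e^{-2\nu t}z^2dt$ and $X=|\zeta|+\|z\|_\nu$. For small $\epsilon$, Eq. (23) and the Young and Schwarz inequalities give

$$\|\Delta\|_\nu+e^{-\nu\ell'}\Delta(\ell')\le CX,\qquad\|\mathcal E_k\|_\nu\le C(\epsilon+\epsilon')X.$$

Set $z_k$ and $\mathcal E_k$ to zero after $\ell'$. Equation (24) then holds for all $t>0$, with an additional source whose weighted norm is at most $C\epsilon e^{-\nu\ell'}$. We use its Laplace transform twice. At $p=\lambda_q$ and $k=q$, the left side vanishes and $\kappa_q$ has transform $1$, which bounds $|\zeta|$ by the error terms. On the line $\mathrm{Re}\,p=\nu$ every $1/D_k$ is bounded, so Plancherel's theorem bounds $\|z\|_\nu$ by $|\zeta|$ and the error terms. Together these give

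$$X\le C(\epsilon+\epsilon')X+C\epsilon e^{-\nu\ell'}.$$

Choose $\epsilon'$ small and then $\epsilon$ much smaller. It follows that $X\le C\epsilon e^{-\nu\ell'}$ and $\Delta(\ell')\le C\epsilon<\epsilon'$. Hence $\ell'=\ell$ and $|\zeta|\le C/N$, that is, $|\xi'-\xi|\le C\gamma^{-1}N^{-1/2}$. The quiet values of $\xi$ thus have vanishing Gaussian measure, and the proof of (b) is complete.

We now apply these results to the Hamiltonian Mean Field model, for which $d=1$, $V=-\cos x$, $\varphi$ is the magnetization, and $T_c=1/2$. Both families of initial conditions in Ref. [3] satisfy (ii). Take the water-bag of half-width $\bar v$, whose energy per particle is $e_0=1/2+\bar v^2/6$. With $\theta=\bar v^2/[2T(e^{2\tau}-1)]$, Eqs. (3) and (6) give $\chi=(2\sigma^2)^{-1}\int_0^1e^{-\theta(1-a^2)}da$. Since $1/(2\sigma^2)=1/(2T)+\theta/\bar v^2$,

$$e^\theta(\chi-1)=\sum_{j\ge0}\frac{\theta^j}{j!}\Big[\frac1{2T(2j+1)}+\frac j{\bar v^2(2j-1)}-1\Big].\tag{25}$$

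For $j\ge1$ the bracket decreases to $1/(2\bar v^2)-1$, which is negative for a stable initial state, $e_0>7/12$. By Descartes' rule, the number of positive zeros, counted with multiplicity, does not exceed the number of sign changes of the coefficients. For $T<T_c$ there is therefore exactly one crossing, and it is simple. For $T>T_c$ there are at most two. As $\chi$ decreases with $\bar v$ at fixed $\theta$, two simple crossings occur precisely below an energy $e_c(T)$. This proves the classification reported in Ref. [3], verifies (iii), and shows that there is no later interval of instability.

Equation (9) now gives the transition line for every $\alpha$. For small $\alpha$ the delay is a square root:

$$\gamma(t_*-t_c)\simeq\sqrt{\frac{\gamma\ln N}{\lambda'}},\qquad\lambda'=\sqrt{\frac8\pi}\,\sigma^3e^\theta\Big[2+\frac T{\sigma^2}\Big(2\theta-1-\frac1{2\sigma^2}\Big)\Big]_{\tau=\tau_c}.\tag{26}$$

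For $T<T_c$ and large $\alpha$, it crosses over to $t_*\simeq\ln N/[2\lambda(\infty)]$, the escape time from a stationary state [5]. There is no conflict with the data collapse of Ref. [3]. By Eq. (7), the law of $\sqrt N\varphi$ does not depend on $N$ during the linear stage, so the point where the rescaled curves start to rise cannot reveal the delay.

The run-to-run fluctuations follow from Eq. (20). For $0<\alpha<2A(\tau_c')$, let $t_\epsilon$ be the first time at which $\varphi=\epsilon$, and define $s_\epsilon$ by $\mu(s_\epsilon)=\epsilon$. Since $|Z_1|^2$ is asymptotically exponential,

$$\mathrm{Prob}\big[2\lambda(\gamma t_*)(t_\epsilon-s_\epsilon)\le a\big]\to\exp(-e^{-a})\tag{27}$$

when first $\gamma\to0$ and then $\epsilon\to0$.

For $T>T_c$ the total amplification is finite. By (a) and (b), the magnetization pulse occurs if $\alpha<\alpha_c$ and is absent if $\alpha>\alpha_c$, where

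$$\alpha_c(e_0,T)=2\int_{\tau_c}^{\tau_c'}\lambda\,d\tau\le\frac1{\sqrt2}\ln\frac T{T-T_c}.\tag{28}$$

The inequality holds because $\lambda<1/\sqrt2$ by Eq. (6), while $\chi>1$ requires $\sigma^2<1/2$ by Eq. (5). The same argument bounds $2A(\infty)$ for every admissible $g_0$, so above this value none of them produces a pulse. At $e_0=e_c(T)$ the zero of Eq. (25) is exactly double, which gives $\alpha_c\propto(e_c-e_0)^{3/2}$ nearby. For small $\alpha$, the end point of the transition line therefore retreats from $e_c(T)$ by an amount proportional to $(\gamma\ln N)^{2/3}$.

In summary, the loss of Vlasov stability starts an amplification of finite-size fluctuations, and the dynamical transition occurs when the gain reaches $\sqrt N$. The time $t_c$ is correct when $N$ exceeds a power of $1/\gamma$ but $\ln N\ll1/\gamma$. In larger systems the transition comes later, and with a hot bath it may not come at all. The absence of a pulse in an experiment therefore does not show that the system remained Vlasov stable. We have not optimized the exponent $n$, treated the borderline $\alpha=\alpha_c$, or followed the order parameter after it becomes macroscopic. The height and decay of the pulse lie outside the present analysis.

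---

[1] A. Campa, T. Dauxois, and S. Ruffo, Phys. Rep. **480**, 57 (2009).

[2] F. Baldovin, P.-H. Chavanis, and E. Orlandini, Phys. Rev. E **79**, 011102 (2009).

[3] P.-H. Chavanis, F. Baldovin, and E. Orlandini, Phys. Rev. E **83**, 040101(R) (2011); arXiv:1009.5603.

[4] A. Campa, P.-H. Chavanis, A. Giansanti, and G. Morelli, Phys. Rev. E **78**, 040102(R) (2008). See also S. Gupta and D. Mukamel, Phys. Rev. Lett. **105**, 040602 (2010).

[5] K. Jain, F. Bouchet, and D. Mukamel, J. Stat. Mech. (2007) P11008.

[6] D. Han-Kwan and T. T. Nguyen, *Instabilities in the mean field limit*, arXiv:1601.03266.

[7] P.-H. Chavanis, *The Brownian mean field model*, arXiv:1306.1203.

[8] Y. Y. Yamaguchi and J. Barré, arXiv:2603.17738.

[9] J. Bedrossian, Ann. PDE **3**, 19 (2017); W. Zhao and R. Zi, arXiv:2603.29204.

[10] N. G. Stocks, R. Mannella, and P. V. E. McClintock, Phys. Rev. A **40**, 5361 (1989); N. Berglund and B. Gentz, Probab. Theory Relat. Fields **122**, 341 (2002).

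[11] F. Haake, J. W. Haus, and R. Glauber, Phys. Rev. A **23**, 3255 (1981).

[12] O. Penrose, Phys. Fluids **3**, 258 (1960).

[13] D. F. Escande, D. Bénisti, Y. Elskens, D. Zarzoso, and F. Doveil, Rev. Mod. Plasma Phys. **2**, 9 (2018).

[14] G. Gripenberg, S.-O. Londen, and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990), Chap. 2.

[15] D. A. Dawson and J. Gärtner, Stochastics **20**, 247 (1987).

[16] D. D. Holm, J. E. Marsden, T. Ratiu, and A. Weinstein, Phys. Rep. **123**, 1 (1985); Y. Y. Yamaguchi, J. Barré, F. Bouchet, T. Dauxois, and S. Ruffo, Physica A **337**, 36 (2004).
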